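\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}
\title{Envy-Free Cake Cutting Without Obvious Manipulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No deterministic cake-cutting protocol is both envy-free and strategyproof. \citet{OS22} left open whether an envy-free query protocol can be not obviously manipulable (NOM), and whether a NOM mechanism can be envy-free with connected pieces. I answer both questions affirmatively. Any bounded envy-free protocol can be converted, with polynomial overhead, into a deterministic envy-free protocol that is NOM at every history. For connected pieces, I give an envy-free NOM mechanism under which every misreport is risky for an agent who knows fewer than half of the other reports. No connected proportional mechanism improves on this threshold. The constructions adapt the full-support argument of \citet{Troyan24}, with the other agents taking the place of Nature.
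\end{abstract}

\section{Introduction}

Land, time and other divisible resources are often shared among agents who disagree about which parts are valuable. The standard model of this problem is cake cutting, and its leading fairness criterion is envy-freeness: nobody should prefer another agent's piece to her own. Envy-free divisions can be found by asking the agents to mark and evaluate pieces. The Selfridge--Conway procedure does this for three agents, and \citet{BT95} do it for any number. \citet{AM16} bound the number of queries, and a recent preprint of \citet{Aziz26} makes the bound polynomial.

These procedures rely on honest answers, and honesty cannot be made a dominant strategy. \citet{BM15} show that a deterministic strategyproof protocol must leave some agent with nothing. \citet{OS22} therefore turn to \emph{non-obvious manipulability} \citep[NOM,][]{TM20}, which asks only that a lie improve neither an agent's worst case nor her best case. They give a NOM protocol that guarantees each of the $n$ agents $1/n$ of her value for the cake, and they show that Selfridge--Conway is obviously manipulable. They leave two questions open. Is there an envy-free NOM protocol for more than two agents? And if agents report their entire valuations, is there a NOM mechanism that is envy-free and gives each agent a single interval?

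In this paper, I show that the answer to both is yes. My main result (Theorem \ref{thm:main}) converts any envy-free protocol with $Q$ queries into a deterministic envy-free protocol with $O(n^2Q)$ queries that is NOM. The incentive guarantee holds at every history, so an agent has no obvious manipulation even after she has seen all earlier answers. Theorem \ref{thm:main} assumes that agents value every part of the cake positively. Theorem \ref{thm:general} removes this assumption, provided agents can be asked to evaluate arbitrary intervals.

The starting point is the proof by \citet{Troyan24} that rank-minimizing assignment mechanisms with full support are NOM. There, truth-telling secures a certain floor. If everyone copies an agent's misreport, the problem becomes symmetric, and full support lets her receive any of the objects handed out. One of these is no better than the floor. In cake cutting, the floor is $1/n$, and the symmetric outcome is a division into $n$ parts that the agent declares equal. However she lies, one of the parts is truly worth at most $1/n$. It is thus enough that she might be left with any of them.

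Three difficulties stand in the way. First, midway through a protocol the other agents have usually shown that they are not her copies. Second, a deterministic protocol has no random draws. Third, any queries added to repair one agent's incentives give the others new chances to manipulate, and a bounded protocol must have a last query. I address the first by exploiting what the answers leave undetermined between consecutive marks, and the second by letting the agents' answers act as a lottery. For the third, I end the protocol with exchanges in which honesty is optimal for separate reasons.

I then turn to connected pieces. Theorem \ref{thm:connected} gives a connected envy-free mechanism that is NOM. In addition, an agent who knows fewer than half of the other reports risks a strict loss from every lie. Proposition \ref{prop:half} shows that one half is the best possible threshold for this property.

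In sum, ruling out obvious manipulations costs neither envy-freeness nor, up to a polynomial factor, additional queries.

\subsection*{Related literature}

The closest paper is \citet{OS22}. Besides the results above, they show that maximizing Nash welfare is NOM, and their worst-case argument also rests on agents with identical valuations. That mechanism needs full reports and may return disconnected pieces. The worst-case half of NOM goes back to \citet{BJK06}. \citet{BST23} prove that strategyproofness and proportionality are incompatible for two agents even with full reports. They also give two mechanisms with a risk-averse form of truthfulness, one envy-free and the other connected and proportional.

\citet{HST25} measure how many other reports an agent must know in order to manipulate safely, and call this number the RAT-degree. They attain degree $n-1$ with a proportional mechanism whose pieces may be disconnected. Theorem \ref{thm:connected} attains degree at least $\lfloor n/2\rfloor$ with connected pieces and no envy. I know of no earlier connected proportional mechanism whose degree has been shown to exceed 1.

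Several of my tools are borrowed. Making extreme outcomes reachable through special reports of the other agents is the method of \citet{PV22} for indivisible goods and of \citet{AKV24} for settings with money. Both papers concern one-shot mechanisms. Using details of the reports as a substitute for randomness appears in \citet{HST25}, and the lottery below is a version of the jointly controlled lottery of \citet{AMS95}.

\section{Model}

\subsection{Valuations and allocations}

The cake is $[0,1]$, and the set of agents is $N=\{1,\ldots,n\}$, with $n\geq2$. A \textbf{valuation} is a non-atomic Borel probability measure on the cake. It is \textbf{hungry} if every interval of positive length has positive value, and it is a \textbf{step valuation} if it has a piecewise-constant density. The \textbf{domain} is the set of valuations that agents may have.

A \textbf{piece} is a finite union of intervals, and endpoints are ignored throughout. An \textbf{allocation} $A=(A_1,\ldots,A_n)$ is a partition of the whole cake into pieces. It is \textbf{envy-free} if $V_i(A_i)\geq V_i(A_j)$ for all $i,j$, and \textbf{proportional} if $V_i(A_i)\geq1/n$ for all $i$. Every envy-free allocation is proportional. An allocation is \textbf{connected} if each piece is an interval.

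\subsection{Protocols and mechanisms}

There are two kinds of queries \citep{RW98}. The query $\mathrm{eval}(x,y)$ asks for $V([x,y])$. The query $\mathrm{cut}(x,\alpha)$ asks for the least $y\geq x$ with $V([x,y])=\alpha$, or for a statement that there is none. A \textbf{protocol} is a deterministic rule that, after each history, either outputs an allocation or puts one query each to one or more agents simultaneously. Answers are public. Agents may lie, but each agent's answers must stay \textbf{consistent}, meaning that some valuation in the domain would have produced them. All protocols in this paper make a bounded number of queries.

The \textbf{marks} of a history are 0, 1 and the points that have appeared in queries or as answers to cut queries. The intervals between consecutive marks are \textbf{cells}. I take the output pieces to be unions of cells.\footnote{This loses nothing. If an envy-free protocol splits a cell, pick a subinterval of positive length held by one agent and give her the whole cell. By Lemma \ref{lem:flex} in the appendix, each agent's value for the cell could lie almost entirely in that subinterval. Taking limits shows that the new allocation is envy-free.} A protocol is \textbf{restricted} if its queries name only the points 0, 1 and earlier answers to cut queries. This is the format used by \citet{OS22}.

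A protocol is envy-free if truthful answers always lead to an envy-free allocation. Because answers are consistent, an agent who is truthful in such a protocol envies nobody, whatever the others do. \citet{AM16} give a bounded envy-free protocol for every $n$. It cuts only at points named by the agents, and so is restricted.

A \textbf{direct mechanism} maps profiles of reported valuations to allocations. It is envy-free, proportional or connected if its output always has that property for the reports.

\subsection{Non-obvious manipulability}

A \textbf{strategy} is any rule for giving consistent answers as a function of the history. Let $O_i(h,s)$ be the set of pieces that agent $i$ can receive if, from history $h$ on, she follows $s$ and the others answer consistently. Equivalently, the others answer truthfully, and their valuations range over all those consistent with $h$. I write $O_i(h,V)$ when $s$ is to answer according to $V$.

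\begin{defn}\label{def:nom}
A protocol is \textbf{not obviously manipulable (NOM)} if the following hold for every agent $i$, every history $h$ at which she is asked a query, every valuation $V$ consistent with her answers in $h$, and every strategy $s$:
\begin{enumerate}
\item[(i)] $\inf_{X\in O_i(h,s)}V(X)\leq\inf_{X\in O_i(h,V)}V(X)$;
\item[(ii)] $\sup_{X\in O_i(h,s)}V(X)\leq\sup_{X\in O_i(h,V)}V(X)$.
\end{enumerate}
The protocol is \textbf{NOM at the outset} if (i) and (ii) hold for every agent at the empty history.
\end{defn}

The inequalities of \citet{OS22} can be applied either at the outset or, as in their analysis of moving-knife procedures, at each history. Definition \ref{def:nom} takes the stronger reading. A direct mechanism has only one round, so there the two readings agree.

For direct mechanisms, I also allow agent $i$ to know the reports of a set $K\subseteq N\setminus\{i\}$. Given these reports, a misreport $V'\neq V$ is \textbf{risky} if it leaves her strictly worse off than the truth for some reports of the remaining agents. The \textbf{RAT-degree} \citep{HST25} is the least $|K|$ for which some misreport is sometimes strictly profitable and is not risky. If there is no such $K$, the degree is $n$.

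\section{Results}

I begin with protocols for hungry agents, then allow all valuations, and finally consider connected pieces.

\subsection{Protocols for hungry agents}

\begin{thm}\label{thm:main}
Let the domain be the hungry valuations, and let $\Pi$ be an envy-free protocol for $n$ agents with at most $Q$ queries. Then there is an envy-free NOM protocol $\Pi^*$ with $O(n^2Q)$ queries. If $\Pi$ is restricted, so is $\Pi^*$.
\end{thm}

Taking $\Pi$ from \citet{AM16} gives a bounded envy-free NOM protocol for every $n$. Taking it from \citet{Aziz26} gives one with polynomially many queries.

The construction uses a \textbf{lottery} over a countable set $\Omega$, which works as follows. Fix a map $\omega$ from the positive integers to $\Omega$ that takes each value infinitely often. Each agent $j$ evaluates cells from the left until she reaches one of positive value, say $[l_j,r_j]$. All agents are then asked simultaneously to cut their cell into two halves of equal value. If agent $j$ answers $y_j$, the outcome is
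\[
\omega\left(\sum_{j\in N}\left\lfloor\frac{r_j-l_j}{y_j-l_j}\right\rfloor\right).
\]
Whatever one agent answers, another agent's answer can produce any element of $\Omega$. From each agent's point of view, the lottery is therefore a move by Nature with full support.

\subsubsection*{The protocol $\Pi^*$}

Below, $V_j$ refers to the values that agent $j$ reports.
\begin{enumerate}
\item Run $\Pi$ to obtain an allocation $A$. Each agent $j$ evaluates the cells of $A_j$. Let $a_j=V_j(A_j)$.

\item A lottery over $N$ draws an agent $t$ to be tested.

\item Agent $t$ evaluates each cell and cuts it into $n$ intervals of equal value. Let $B_\ell$ be the union over cells of the $\ell$th interval. After she has finished, the other agents evaluate all these intervals. The test \emph{passes} if the agents $j\neq t$ can be matched to distinct parts $B_\ell$ so that each values her part at least $\max\{a_j,2/3\}$. This matching is then unique. Let $B$ be the allocation that follows it and gives $t$ the remaining part.

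\item Hold a lottery over $\{0\}\cup N$. On outcome 0, stop, and output $B$ if the test passed and $A$ otherwise. On outcome $g\in N$, continue.

\item For each $j\in N$, let $D_j$ be the leftmost cell of $A_j$. Agent $g$ evaluates these cells. Let $\varepsilon=\min_j V_g(D_j)/n$. For each $j\neq g$, she marks off two intervals worth $\varepsilon$ to her: an interval $G_j\subset D_g$ and an interval $H_j\subset D_j$. The $G_j$ are consecutive from the left end of $D_g$, and $H_j$ starts at the left end of $D_j$. After she has finished, the other agents evaluate all these intervals. \emph{Swap $j$} gives $G_j$ to $j$ and $H_j$ to $g$. It is \emph{approved} if
\[
\gamma_j:=V_j(G_j)-V_j(H_j)>0\quad\text{and}\quad V_k(G_j)=V_k(H_j)\ \text{ for all }k\notin\{j,g\}.
\]
Let $A'$ be the result of carrying out the approved swaps in $A$.

\item If some swap was not approved, let $A''=A'$. Otherwise, for each cell $c$ present at the start of this step, each agent $j\neq g$ evaluates $c$ and marks off the initial segment worth $\gamma_jV_j(c)/2$ to her. Let $A''$ be obtained from $A'$ by moving the shortest such segment of each cell to $g$.

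\item A lottery chooses the output from $A$, $A'$ and $A''$.
\end{enumerate}

The proof of Theorem \ref{thm:main} is in the appendix. Steps 2--4 control the worst case. The earlier answers reveal nothing about where an agent's value lies inside a cell. Any of the parts $B_\ell$ may therefore be the one that the others leave to the tested agent.

Steps 5--7 control the best case. The swaps give every agent other than $g$ a strict gain, and Step 6 spends half of that gain on a transfer to $g$. If the others' values lie near the right ends of the cells, $g$ receives almost the whole cake. So until the draw in Step 4, a truthful agent has a best case of 1. After the draw, an agent $j\neq g$ can at best obtain the better of two fixed pieces, and truth-telling already keeps that piece within reach.

\subsection{Protocols for general valuations}

An agent who values a cell at zero cannot be used to produce marks inside it. Letting the protocol name its own points avoids this problem.

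\begin{thm}\label{thm:general}
Let the domain be all valuations. Suppose that for each $m\leq n$ there is an envy-free protocol for $m$ agents with at most $Q$ queries. Then there is an envy-free NOM protocol for $n$ agents with $O(n^2Q+n^4)$ queries.
\end{thm}

If incentives matter only at the outset, restricted queries suffice on the full domain, and the construction is much simpler.

\begin{prop}\label{prop:outset}
Let the domain be all valuations. Every restricted envy-free protocol can be converted, with at most $n^2+n$ additional queries, into a restricted envy-free protocol that is NOM at the outset.
\end{prop}

\subsection{Connected pieces}

Connected envy-free allocations exist for every profile \citep{Stromquist80}, but for $n\geq3$ no finite protocol finds them \citep{Stromquist08}. I therefore consider direct mechanisms. The domain may be either all valuations or all step valuations.

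\begin{thm}\label{thm:connected}
There is a connected envy-free direct mechanism that is NOM, and under which every misreport is risky whenever $|K|<(n-1)/2$. In particular, its RAT-degree is at least $\lfloor n/2\rfloor$.
\end{thm}

To see where one half comes from, suppose $k$ other agents are known and $u$ are unknown. If the unknown agents are content with tiny pieces, a truthful agent can receive almost $1/(k+1)$. If they copy her true valuation, she receives at most $1/(u+1)$, whatever she reports. The proof combines these two situations into a single profile of the unknown agents, so every lie is risky when $u>k$. The next result shows that this condition is needed.

\begin{prop}\label{prop:half}
Consider any connected proportional direct mechanism, any agent $i$, and any $K\subseteq N\setminus\{i\}$ with $|K|\geq(n-1)/2$. There are step valuations for $i$ and $K$ at which $i$ has a misreport that is not risky.
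\end{prop}

The misreport in Proposition \ref{prop:half} need not ever be strictly profitable, so the proposition does not give an upper bound on the RAT-degree.

\section{Conclusion}

This paper shows that envy-freeness is compatible with NOM in both settings left open by \citet{OS22}. The method is to keep a bad symmetric outcome and a very good outcome possible for as long as an agent's answers could affect them. The safeguards operate only at special profiles, and the protocols are not intended for practical use. Indeed, the results also show how little NOM constrains a designer who is free to add such branches.

Two questions remain. The first is whether a bounded envy-free protocol can be NOM at every history when queries are restricted and valuations need not be hungry. Theorem \ref{thm:main}, Theorem \ref{thm:general} and Proposition \ref{prop:outset} each relax one of these three requirements. The second is whether a connected envy-free mechanism can have a RAT-degree substantially above $n/2$.

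\section*{Appendix: Proofs}

\subsection*{Proof of Theorem \ref{thm:main}}

I start with two lemmas that hold on both protocol domains.

\begin{lem}\label{lem:flex}
Let $V$ be consistent with agent $j$'s answers so far. Let $F$ be a finite set containing 0, 1 and every point that appears in her queries or her answers to cut queries. Let $W$ be a valuation in the domain such that, for all consecutive points $l<r$ of $F$,
\begin{enumerate}
\item[(a)] $W([l,r])=V([l,r])$, and
\item[(b)] if $V([l,r])>0$, then $W([z,r])>0$ for all $z<r$.
\end{enumerate}
Then $W$ is also consistent with her answers.
\end{lem}

\begin{proof}
By (a), $V$ and $W$ agree on every interval with endpoints in $F$. This covers evaluations and statements that no cut exists. Suppose $\mathrm{cut}(x,\alpha)$ was answered by $y$, so that $W([x,y])=\alpha$. If $\alpha=0$, then $y=x$ under both valuations. If $\alpha>0$, let $l\geq x$ be the point of $F$ preceding $y$. Minimality of $y$ under $V$ gives $V([l,y])>0$. By (b), $W([x,z])<\alpha$ for all $z\in[x,y)$.
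\end{proof}

\begin{lem}\label{lem:lottery}
In a lottery, fix an agent $j$ and the cuts of all other agents. For every outcome in $\Omega$, agent $j$ has a consistent cut that produces it.
\end{lem}

\begin{proof}
Fix $y\in(l_j,r_j)$. Spread half of her value for the cell uniformly over $[l_j,y]$ and half over $[y,r_j]$, and make her valuation uniform inside every other cell. By Lemma \ref{lem:flex}, the answer $y$ is consistent. Taking $y=l_j+(r_j-l_j)/m$ makes her term in the sum equal to any integer $m\geq2$. The lemma follows because $\omega$ takes each value infinitely often.
\end{proof}

When I use Lemma \ref{lem:lottery}, I say that the others \emph{force} an outcome. Their answers may be chosen in light of agent $i$'s strategy, since $O_i(h,s)$ ranges over all their consistent answers.

\subsubsection*{Envy-freeness and the number of queries}

\begin{claim}\label{claim:ef}
The allocations $A$, $A'$, $A''$, and $B$ if the test passes, are envy-free for all valuations consistent with the answers. Each agent $j$ values her pieces in $A'$ and $A''$ at least $a_j$. If $j\neq t$, the same holds for $B$.
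\end{claim}

\begin{proof}
Allocation $A$ is envy-free by assumption. In $B$, agent $t$ values every part at $1/n$, and each $j\neq t$ values her own part at least $\max\{a_j,2/3\}$.

No swap changes $g$'s value for any piece. For $j\neq g$, an approved swap of another agent does not change $j$'s value for any piece. Her own swap, if approved, raises her value for her piece by $\gamma_j$ and lowers her value for $g$'s piece. So in $A'$ she values every other piece at most $a_j$, and her own at least $a_j$.

Suppose all swaps are approved. The segments moved in Step 6 are together worth at most $\gamma_j/2$ to agent $j\neq g$. In $A''$, she therefore values her own piece at least $a_j+\gamma_j/2$ and every other piece at most $a_j+\gamma_j/2$. Agent $g$'s piece only grows in Step 6, and the other pieces only shrink.
\end{proof}

Every piece of $A$ has positive length, so hungriness gives $a_j<1$ for all $j$. There are $O(Q)$ cells after Step 1, and this forces $n=O(Q)$. Step 3 uses $O(n^2Q)$ queries and leaves $O(nQ)$ cells. Step 5 uses $O(n^2)$ queries, and Step 6 uses $O(n^2Q)$. Each lottery uses $2n$ queries, since the first cell has positive value for everyone. All added queries are restricted.

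Now fix an agent $i$, a history $h$ at which she is asked a query, a valuation $V$ consistent with her answers in $h$, and a strategy $s$.

\subsubsection*{Part (i): the worst case}

\textbf{Case 1: $h$ is in Step 1 or 2, or $h$ is in Step 3 and $t=i$.}
By Claim \ref{claim:ef}, truth-telling yields at least $1/n$. I show that the others can hold $s$ to $1/n$.

They force $t=i$ if the draw has not yet been made. Once $i$ has finished cutting, the parts $B_1,\ldots,B_n$ partition the cake, so $V(B_\ell)\leq1/n$ for some $\ell$. Match the other agents to the other $n-1$ parts.

None of these agents has yet been queried in Step 3. Apply Lemma \ref{lem:flex} to each $j\neq i$, with $F$ the set of marks at the start of that step. Let $\eta_j=\min\{1-a_j,1/3\}>0$. In each cell, spread a fraction $\eta_j$ of her value uniformly over the cell. Spread the rest uniformly over the interval belonging to her matched part, which has positive length. If she answers according to this valuation, her part is worth at least $1-\eta_j=\max\{a_j,2/3\}$.

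The test therefore passes. The others force outcome 0 in Step 4, and $i$ receives $B_\ell$.

\medskip\noindent
\textbf{Case 2: $h$ is in Step 4, $t=i$, and the test has passed.}
Truth-telling again yields at least $1/n$. Since $V$ is consistent with her cuts, every part $B_\ell$ is worth exactly $1/n$ to her. Forcing outcome 0 holds $s$ to this value.

\medskip\noindent
\textbf{Case 3: any other history.}
Here $a_i=V(A_i)$, and either $i\neq t$ or $B$ can no longer be the output. By Claim \ref{claim:ef}, truth-telling yields at least $V(A_i)$. Against $s$, the others force a nonzero outcome in Step 4, if that draw has not yet been made, and force $A$ in Step 7. Agent $i$ then receives $A_i$.

\subsubsection*{Part (ii): the best case}

\textbf{Case 1: $h$ is in Steps 1--4, or $h$ is in Step 5 and $g=i$.}
I show that the supremum under truth-telling is 1, which no strategy can exceed. The others force $g=i$ if the draw has not yet been made, and $i$ marks off the intervals $G_j$ and $H_j$.

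None of the others has yet been queried in Step 5. The intervals $G_j$ do not exhaust $D_g$, and $H_j$ does not exhaust $D_j$. Apply Lemma \ref{lem:flex} with $F$ the set of marks at the start of Step 5. For small $\eta>0$, each $k\neq i$ can consistently value $G_k$ at $2\eta$ and each of the other intervals $G_j$ and $H_j$ at $\eta$. All swaps are then approved.

Now fix $\delta\in(0,1)$, and apply Lemma \ref{lem:flex} with $F$ the set of marks at the start of Step 6. In each cell, agent $k\neq i$ spreads a fraction $\gamma_k/4$ of her value uniformly over the cell. She spreads the rest uniformly over the final $\delta$ fraction of its length. Her mark in Step 6 then lies in this final portion.

The others force $A''$, and $i$ receives the whole cake except for part of these final portions. The cells do not depend on $\delta$, and $V$ is non-atomic. Her value therefore tends to 1 as $\delta\to0$.

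\medskip\noindent
\textbf{Case 2: $h$ is in Step 5 and $g\neq i$.}
The intervals $G_i$ and $H_i$ are already fixed. Let $X=(A_i\setminus H_i)\cup G_i$. Under any strategy, $i$ receives a subset of $A_i$, or else her swap is approved and she receives a subset of $X$. Under truth-telling, the others can force $A$.

It remains to consider the case in which $V(X)>V(A_i)$ and $s$ can get her swap approved. Then $V(G_i)>V(H_i)$. Also, the agents outside $\{i,g\}$ have valuations consistent with $h$ that assign equal value to $G_i$ and $H_i$. If they answer Step 5 according to these valuations, the swap is approved under truth-telling as well. Forcing $A'$ then gives her $X$.

\medskip\noindent
\textbf{Case 3: $h$ is in Step 6 or 7.}
If $i\neq g$, then $A_i$ and $A'_i$ are fixed, and $A''_i\subseteq A'_i$. No strategy yields more than $\max\{V(A_i),V(A'_i)\}$, and the others can force this value under truth-telling. If $i=g$, then $h$ is in Step 7, since she is not queried in Step 6. All three allocations are fixed, and the others can force any of them under truth-telling. \hfill$\blacksquare$

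\subsection*{Proof of Theorem \ref{thm:general}}

The worst-case argument above used $a_j<1$, which can fail without hungriness. The next lemma restores it.

\begin{lem}\label{lem:below}
Under the assumptions of Theorem \ref{thm:general}, there is an envy-free protocol in which every agent values her own piece at less than 1. It uses $O(nQ+n^3)$ queries and creates $O(Q+n^2)$ cells.
\end{lem}

\begin{proof}
Run the given protocol to obtain $A$, and have everyone evaluate every cell. Let $a_j=V_j(A_j)$ and $S=\{j:a_j=1\}$. If $S$ is empty, stop. Otherwise, each $j\in S$ cuts $A_j$ into pieces $Z_j^1,\ldots,Z_j^n$ worth $1/n$ each, and everyone evaluates every cell again.

If $S=N$, move $Z_j^1$ to agent $j+1$ (mod $n$) for each $j$. Every agent then values her own piece at $(n-1)/n$ and any other piece at most $1/n$.

Otherwise, let $Z^\ell=\bigcup_{j\in S}Z_j^\ell$. For $k\notin S$, the sets $Z^1,\ldots,Z^n$ are disjoint from each other and from $A_k$, and $1-a_k>0$. So $V_k(Z^\ell)=1-a_k$ for at most one $\ell$. Fewer than $n$ agents are outside $S$. Hence some $\ell$ satisfies $V_k(Z^\ell)<1-a_k$ for every $k\notin S$.

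Remove $Z^\ell$ from the pieces of $S$, and divide it among $N\setminus S$ by an envy-free protocol. To run this protocol, lay the cells of $Z^\ell$ end to end and normalize the valuations. An agent who values $Z^\ell$ at zero is assigned the uniform valuation. As the cell values are known, each simulated query takes $O(1)$ real queries.

An agent in $S$ keeps $(n-1)/n$ and values any other piece at most $1/n$. An agent $k\notin S$ adds her favorite share of $Z^\ell$ to her favorite piece of $A$, so she envies nobody. Her value is at most $a_k+V_k(Z^\ell)<1$.
\end{proof}

Modify $\Pi^*$ in four ways.
\begin{itemize}
\item In Step 1, use the protocol of Lemma \ref{lem:below}.
\item In Step 3, divide a cell that $t$ values at zero into $n$ intervals of equal length. All intervals in Step 3 then still have positive length.
\item In Step 4, hold the lottery over $\{0\}\cup(N\times\{2,3,\ldots\})$.
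\item On outcome $(g,r)$, replace Steps 5--7 by a single final step. For each cell, the agents other than $g$ evaluate the initial segment of relative length $1-1/r$. Starting from $A$, move to $g$ every segment that all of them value at zero, and output the result.
\end{itemize}
The final step changes no piece's value for any $j\neq g$. It enlarges $g$'s piece and shrinks the others. The protocol is therefore envy-free, and a truthful agent $j$ ends the final step with at least $a_j$. There are $O(nQ+n^3)$ cells from Step 3 until the final step, so the number of queries is $O(n^2Q+n^4)$.

For part (i), Cases 1 and 2 are unchanged. In Case 3, truth-telling still yields at least $V(A_i)$. The others force some $g\neq i$ if the draw has not yet been made. If it has, then $g\neq i$ already, because $g$ is not queried in the final step. In both events, $s$ yields a subset of $A_i$.

For part (ii), suppose first that $h$ is in the final step. Truth-telling yields exactly $V(A_i)$, and $s$ yields a subset of $A_i$.

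At any earlier history, let $i$ be truthful and let the others force $(i,r)$. By Lemma \ref{lem:flex}, each of them can place her value for every cell uniformly on the last $1/r$ of its length. Agent $i$ then receives everything except at most $C$ intervals, each of length at most $1/r$. Here $C$ bounds the number of cells and does not depend on $r$. The function $x\mapsto V([0,x])$ is uniformly continuous, so her value tends to 1 as $r\to\infty$. \hfill$\blacksquare$

\subsection*{Proof of Proposition \ref{prop:outset}}

Ask every agent $\mathrm{cut}(0,1)$, and order the agents by their answers, breaking ties by index. Tentatively give each agent the interval from the preceding answer to her own. The first interval starts at 0, and the last is extended to 1. Everyone evaluates all $n$ intervals. If the tentative allocation is envy-free, output it. Otherwise, run the given protocol.

This protocol is envy-free, so a truthful agent with valuation $V$ receives at least $1/n$. If all other agents have valuation $V$, each of them receives at least $1/n$. That leaves her at most $1/n$ under any strategy, which proves (i).

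For (ii), let the others be uniform on $[0,\delta],\ldots,[(n-2)\delta,(n-1)\delta]$, respectively. For small $\delta$, her truthful answer is the largest, and the tentative allocation is envy-free. She receives $[(n-1)\delta,1]$, whose value tends to 1 as $\delta\to0$. \hfill$\blacksquare$

\subsection*{Proof of Theorem \ref{thm:connected}}

I first define the mechanism. Given a step valuation, list from left to right the heights of its maximal intervals of constant positive density. Its \emph{message} is the sequence of ratios of successive heights. Any other valuation has an empty message.

An \emph{instruction} is a tuple $(i,x,y,P,P')$, where $i\in N$, $x,y\in[0,1]$, and $P,P'$ are connected allocations. A connected allocation is described by $n-1$ cut points and an ordering of the agents. We may therefore fix an injective encoding of instructions as tuples of positive reals of a common length.

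The mechanism reads the longest message among the reports, breaking ties by index. If that message begins with the code of $(i,x,y,P,P')$, the mechanism proposes $P$ when agent $i$'s reported value for $[0,x]$ equals $y$, and $P'$ otherwise. If there is a proposal and it is envy-free for the reports, it is the output. In all other cases, the output is a connected envy-free allocation chosen by a fixed rule.

Fix an agent $i$, valuations $V\neq V'$, and the reports of a set $K$. Let $U=N\setminus(K\cup\{i\})$, and write $k=|K|$ and $u=|U|$. Assume $u\geq1$.

\begin{lem}\label{lem:steer}
Let $P$ and $P'$ be connected allocations whose pieces have positive length, and in which no agent in $K$ is envious. Suppose $i$ is not envious in $P$ under $V$, nor in $P'$ under $V'$. Then there are step valuations for $U$ at which the mechanism outputs $P$ if $i$ reports $V$, and $P'$ if she reports $V'$.
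\end{lem}

\begin{proof}
Choose $x$ with $y:=V([0,x])\neq V'([0,x])$. For each $j\in U$, choose two disjoint intervals of positive length, one inside $P_j$ and one inside $P'_j$. Give her a step valuation that puts value $1/2$ on each. She values her own piece at least $1/2$ in both allocations, so she is envious in neither.

Such a valuation can carry any nonempty message. Place separated steps with the required height ratios in the two intervals, with at least one step in each. Then scale up the heights and choose the widths so that each interval has value $1/2$.

Give one agent in $U$ a message that begins with the code of $(i,x,y,P,P')$. Make it longer than the messages of $V$, $V'$ and all other reports. The proposal is then $P$ at report $V$ and $P'$ at report $V'$, and it is envy-free in both cases.
\end{proof}

I now construct $P$ and $P'$. Fix a small $\delta>0$. To obtain $P$, divide $[0,\delta]$ into $u$ equal intervals for the agents in $U$. Divide $[\delta,1]$ among $K\cup\{i\}$ in a connected envy-free way, using $V$ for agent $i$. Each agent in $K\cup\{i\}$ receives at least $1/(k+1)$ of her value for $[\delta,1]$. For small $\delta$, this exceeds her value for $[0,\delta]$, so she envies nobody. In particular,
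\[
V(P_i)\geq\frac{V([\delta,1])}{k+1}.
\]

Let $P'$ be a connected envy-free allocation for the profile in which $i$ has valuation $V'$, the agents in $K$ have their given reports, and every agent in $U$ has valuation $V$. Then $V(P'_j)\geq V(P'_i)$ for every $j\in U$, and so
\[
V(P'_i)\leq\frac{1}{u+1}.
\]
All pieces of $P$ and $P'$ have positive length, so Lemma \ref{lem:steer} applies. If $k<(n-1)/2$, then $u>k$, and $V(P_i)>V(P'_i)$ for small $\delta$. The misreport $V'$ is therefore risky. It follows that the RAT-degree is at least $\lceil(n-1)/2\rceil=\lfloor n/2\rfloor$.

It remains to check NOM. Truth-telling yields at least $1/n$. If all other agents report $V$, any report yields at most $1/n$. This proves (i). For (ii), apply the construction with $K=\emptyset$. It shows that a truthful agent can receive $[\delta,1]$ for arbitrarily small $\delta$, so her best case is 1. \hfill$\blacksquare$

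\subsection*{Proof of Proposition \ref{prop:half}}

Let $k=|K|$, so that $n\leq2k+1$. Divide the cake into $k+1$ blocks, with a separating interval between each pair of consecutive blocks. Divide each block into a left, a middle and a right interval. Let all $4k+3$ intervals have the same length.

Each agent in $K$ is uniform on a different separating interval. Agent $i$'s true valuation $V$ is uniform on the union of the middle intervals. Her misreport $V'$ is uniform on the union of the left and right intervals.

By proportionality for $K$, agent $i$'s piece never contains a separating interval. Being connected, it meets at most one block. Truth-telling therefore yields at most $1/(k+1)$.

If she reports $V'$, her piece has $V'$-value at least $1/n>1/(2k+2)$. This is more than the value of a single left or right interval. Her piece must then meet both outer intervals of one block, and so it contains the middle interval. Its true value is $1/(k+1)$, whatever the remaining agents report. Hence $V'$ is not risky. \hfill$\blacksquare$

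\end{document}
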